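\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\nh}{\nabla_{\He^n}}
\newcommand{\DHH}{\Delta_{\He^n}}
\newcommand{\SO}{S^1_0(\He^n)}
\newcommand{\SC}{S^1_{\rm cyl}(\He^n)}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A short existence proof for\\ the Webster scalar curvature problem\\ with cylindrical symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Felli and Uguzzoni on
cylindrically symmetric solutions of the Webster scalar curvature equation on
the Heisenberg group. Concentration-compactness is replaced by Taylor's formula
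and by Rellich's theorem in the plane. The sharp Sobolev inequality on which
the theorem rests is also proved directly.
\end{abstract}

\section{Introduction}

This paper concerns positive solutions of
\begin{equation}\label{WH}
-\DHH u=K\,u^{\frac{Q+2}{Q-2}}\qquad\text{in }\He^n,
\end{equation}
where $\He^n=\C^n\times\R$ is the Heisenberg group, $\DHH$ its sublaplacian and
$Q=2n+2$. Through the Cayley transform, solving \eqref{WH} amounts to
prescribing the Webster scalar curvature on the unit sphere of $\C^{n+1}$. The
exponent is critical, so the associated variational problem is not compact.

Constant curvatures were studied by Jerison and Lee \cite{JL1,JL2}, and
perturbations of a constant by Malchiodi and Uguzzoni \cite{MU}; see \cite{QTW}
for recent work on general $K$. Felli and Uguzzoni \cite{FU} considered
curvatures depending only on $|z|$ and $t$, a case taken up again in
\cite{CFMS,CPY}. Their principal non-perturbative result,
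\cite[Theorem 2.1]{FU}, is a CR analogue of a theorem of Bianchi and Egnell
\cite{BE}. Its proof, the only one we know in the literature, applies a
Heisenberg version of the concentration-compactness principle of Lions \cite{L}
to a minimizing sequence and then excludes the atoms of the limit measures. A
separate argument, based on elliptic regularity and on removing the singularity
along the axis $\{z=0\}$, is needed to pass from symmetric test functions to
arbitrary ones. The energy threshold comes from the classification theorem of
\cite{JL2}.

Our aim is to prove the same theorem without these three ingredients. We never
have to analyse how an optimizing sequence fails to converge. Taylor's formula
shows that its weak limit always solves the equation. That limit is not zero,
because the set where $K$ exceeds a level above the threshold is compact and
misses the axis, and on such a set the problem is two-dimensional, hence
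subcritical. The threshold is computed in the Appendix from the
arithmetic-geometric mean inequality; a reader content to quote \cite{JL2}, as
\cite{FU} does, may skip that computation. The perturbation theorems of
\cite{FU} are separate results and are not treated here.

The variational problem and the compactness away from the axis come from
\cite{FU}. Looking for a nonzero weak limit is a classical strategy, see
\cite{BN}. It is usually completed by the Brezis--Lieb lemma \cite{BL}, as in
the short argument of \cite{DN}, or by Ekeland's principle, as in \cite{FL}.
Lemma \ref{l:eq} below is an elementary form of the latter approach and needs
neither tool. The averaging of test functions is the linear case of Palais'
symmetric criticality \cite{P}, and the variable $r=|z|^2$ is used in
\cite{CFMS,CPY}. In the Appendix we adapt the transport method of \cite{CNV},
with the triangular map of Knothe \cite{K} and the translation that Nazaret
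\cite{N} used for trace inequalities; see \cite{Ng} for weighted half-spaces.

\section{Notation and main result}

We write $(z,t)=(x+iy,t)$ for the points of $\He^n$, and
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t,\qquad
p=\frac{2Q}{Q-2}=2+\frac2n .
\]
Then $\nh=(X_1,\dots,X_n,Y_1,\dots,Y_n)$ and $\DHH=\sum_j(X_j^2+Y_j^2)$.
Integrals with no domain indicated are over $\He^n$. The Folland--Stein space
\cite{FS}
\[
\SO=\{u\in L^p(\He^n):\ |\nh u|\in L^2(\He^n)\}
\]
is a Hilbert space for $(u,v)=\int\nh u\cdot\nh v$, with norm $\|\cdot\|$. It
embeds continuously in $L^p(\He^n)$, contains $C_0^\infty(\He^n)$ as a dense
subspace, and $u\mapsto|u|$ preserves its norm.

A function is \emph{cylindrical} if it depends only on $|z|$ and $t$, and $\SC$
denotes the closed subspace of cylindrical functions in $\SO$. In complex
notation $\nh u=\nabla_zu-2iz\,\partial_tu$, so the unitary group acts on $\SO$
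by isometries. Hence the Haar average
\[
Pu(z,t)=\int_{{\rm U}(n)}u(Az,t)\,dA
\]
is the orthogonal projection onto $\SC$. Since $P$ preserves
$C_0^\infty(\He^n)$, cylindrical test functions are dense in $\SC$.

For $\mu>0$ and $s\in\R$ let
\[
U_{\mu,s}(z,t)=c_n\,\mu^{n}\big((\mu^2+|z|^2)^2+(t-s)^2\big)^{-n/2},
\]
where $c_n>0$ is such that $\|U_{\mu,s}\|=1$. By scaling, neither $c_n$ nor
$\sigma:=\int U_{\mu,s}^p$ depends on $\mu,s$. The sharp Sobolev inequality,
proved in Lemma \ref{l:sob}, reads
\begin{equation}\label{sob}
\int|u|^p\le\sigma\|u\|^p\qquad\text{for all }u\in\SC .
\end{equation}
We consider the problem
\begin{equation*}\tag{$\mathcal P$}
-\DHH u=Ku^{p-1},\qquad u>0\quad\text{in }\He^n,\qquad u\in\SO,
\end{equation*}
where the equation is understood weakly, with test functions in the whole of
$\SO$.

\begin{thm}[Felli--Uguzzoni]\label{t:main}
Let $K$ be a continuous cylindrical function on $\He^n$, positive at some
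point, with a finite limit $K(\infty)$ at infinity, and such that
\begin{equation}\label{h1}
K(0,t)\le K(\infty)\qquad\text{for all }t\in\R .
\end{equation}
Suppose that $K(\infty)\le0$, or that for some $\mu>0$ and $s\in\R$
\begin{equation}\label{h2}
\int\big(K-K(\infty)\big)U_{\mu,s}^p\ge0 .
\end{equation}
Then $(\mathcal P)$ has a continuous cylindrical solution.
\end{thm}

\begin{rem}
The standing assumption of \cite{FU} that $K$ be locally H\"older continuous
off the axis is not needed.
\end{rem}

To pass from $u\ge0$ to $u>0$ we use, like \cite{FU}, the standard local theory
of linear equations \cite[Section 5]{JL1}. Let $0\le u\in\SO$ be a weak
solution of $-\DHH u=Vu$ with $V\in L^{Q/2}_{\rm loc}$. Then:
\begin{itemize}
\item[(R1)] $u\in L^q_{\rm loc}$ for every $q<\infty$;
\item[(R2)] if $V\in L^q_{\rm loc}$ for some $q>Q/2$, then $u$ is continuous;
\item[(R3)] if $V\in L^\infty_{\rm loc}$, then $u$ satisfies a local Harnack
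inequality \cite[Proposition 5.12]{JL1}, so that $u\equiv0$ or $u>0$
everywhere.
\end{itemize}

\section{Proof of Theorem \ref{t:main}}

Set
\[
J(u)=\int K|u|^p,\qquad \Lambda=\sup\{J(u):\ u\in\SC,\ \|u\|=1\}.
\]
We have $\Lambda<\infty$ because $K$ is bounded, and $\Lambda>0$ because the
open set $\{K>0\}$ supports a nonzero cylindrical test function. Call $(u_m)$ a
\emph{maximizing sequence with limit $u$} if
\[
0\le u_m\in\SC,\qquad \|u_m\|=1,\qquad J(u_m)\to\Lambda,\qquad u_m\wk u .
\]
Such sequences exist: take absolute values and pass to a subsequence. By
Rellich's theorem in the plane (Lemma \ref{l:rel}),
\begin{equation}\label{conv}
u_m\to u\quad\text{in }L^p(C)\quad\text{for every compact }C\subset\{z\ne0\}.
\end{equation}
In particular $u\ge0$, and we may assume that $u_m\to u$ almost everywhere.

\begin{lem}\label{l:eq}
The limit $u$ of any maximizing sequence satisfies
\begin{equation}\label{EL}
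\Lambda\,(u,\varphi)=\int Ku^{p-1}\varphi\qquad\text{for all }\varphi\in\SO .
\end{equation}
\end{lem}

\begin{proof}
Since $K$ and $u$ are cylindrical, neither side changes when $\varphi$ is
replaced by $P\varphi$. So let $\varphi\in\SC$. As $p>2$, Taylor's formula
gives, for $|\tau|\le1$,
\[
\big||u_m+\tau\varphi|^p-u_m^p-p\tau u_m^{p-1}\varphi\big|
\le p^2\tau^2(u_m+|\varphi|)^p .
\]
Hence, with a constant $c$ independent of $m$ and $\tau$,
\[
J(u_m)+p\tau\int Ku_m^{p-1}\varphi-c\tau^2\le J(u_m+\tau\varphi)
\le\Lambda\|u_m+\tau\varphi\|^p .
\]
The functions $u_m^{p-1}$ are bounded in $L^{p/(p-1)}$ and converge almost
everywhere, hence weakly, to $u^{p-1}$. Expanding $\|u_m+\tau\varphi\|^2$ and
letting $m\to\infty$, we get
\[
\Lambda+p\tau\int Ku^{p-1}\varphi-c\tau^2
\le\Lambda\big(1+2\tau(u,\varphi)+\tau^2\|\varphi\|^2\big)^{p/2}
\qquad\text{for }|\tau|\le1 .
\]
The two sides are equal at $\tau=0$, so their derivatives there are equal too.
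This is \eqref{EL}.
\end{proof}

\begin{lem}\label{l:nz}
Let $\delta=\max\{K(\infty),0\}$. If $\Lambda>\delta\sigma$, then the limit $u$
of any maximizing sequence is nonzero.
\end{lem}

\begin{proof}
Fix $d>\delta$ with $d\sigma<\Lambda$. The set $C=\{K\ge d\}$ is compact because
$K(\infty)<d$, and it misses the axis by \eqref{h1}. From
$K\le d+\|K\|_\infty\mathbf 1_C$ and \eqref{sob} we obtain
\[
J(u_m)\le d\sigma+\|K\|_\infty\int_Cu_m^p .
\]
By \eqref{conv}, it follows that $\|K\|_\infty\int_Cu^p\ge\Lambda-d\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} completed]
If $K(\infty)\le0$, then $\Lambda>0=\delta\sigma$. Otherwise \eqref{h2} gives
$\Lambda\ge J(U_{\mu,s})\ge\delta\sigma$. Thus either Lemma \ref{l:nz} applies,
or $\Lambda=J(U_{\mu,s})$ and the constant sequence $U_{\mu,s}$ is maximizing.
In both cases some maximizing sequence has a limit $u\ne0$. By Lemma
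\ref{l:eq}, the nonnegative cylindrical function $v=\Lambda^{-1/(p-2)}u$ is a
weak solution of $-\DHH v=Kv^{p-1}$.

Finally, $V=Kv^{p-2}$ belongs to $L^{p/(p-2)}=L^{Q/2}$. By (R1), $V$ lies in
every $L^q_{\rm loc}$ with $q<\infty$. By (R2), $v$ and therefore $V$ are
continuous. By (R3), $v>0$ everywhere.
\end{proof}

\begin{rem}
The additional information obtained in \cite{FU}, that the solution comes from
a constrained extremum, follows at once. Taking $\varphi=u$ in \eqref{EL} gives
$\Lambda\|u\|^2=J(u)\le\Lambda\|u\|^p$. Since $0<\|u\|\le1$, this forces
$\|u\|=1$ and $J(u)=\Lambda$.
\end{rem}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{thm}{0}

Write a cylindrical function as $u(z,t)=\tilde u(r,t)$ with $r=|z|^2$, so that
$\tilde u$ is defined on the half-plane $\Pi=\{r>0\}$. For a cylindrical test
function $\nh u=2z\,\partial_r\tilde u-2iz\,\partial_t\tilde u$, and so
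$|\nh u|^2=4r|\nabla\tilde u|^2$. With $\kappa=\frac12|\mathbb S^{2n-1}|$, polar
coordinates give
\begin{equation}\label{plane}
\|u\|^2=4\kappa\int_\Pi|\nabla\tilde u|^2\,r^n\,dr\,dt,\qquad
\int|u|^p=\kappa\int_\Pi|\tilde u|^p\,r^{n-1}\,dr\,dt .
\end{equation}
By density these identities hold on all of $\SC$.

\begin{lem}\label{l:rel}
For every compact set $C\subset\{z\ne0\}$, the restriction map $\SC\to L^p(C)$
is compact.
\end{lem}

\begin{proof}
The image of $C$ in $\Pi$ lies in a rectangle $R\Subset\Pi$. On $R$ the weights
in \eqref{plane} are bounded above and below by positive constants, so
$u\mapsto\tilde u$ is bounded from $\SC$ to $H^1(R)$. In two dimensions
$H^1(R)$ embeds compactly in $L^p(R)$.
\end{proof}

The next lemma is the cylindrical case of the inequality of Jerison and Lee
\cite{JL2}. Its proof does not use their work.

\begin{lem}\label{l:sob}
Inequality \eqref{sob} holds.
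\end{lem}

\begin{proof}
Put $\eta=(r,t)$, $e=(1,0)$, $d\nu=r^n\,dr\,dt$ and $q=2p-2$, so that
$q/(n+2)=p-2$. Let $g=a|\eta+e|^{-n}$, with $a>0$ chosen so that
$\int_\Pi g^q\,d\nu=1$; this is a multiple of $\tilde U_{1,0}$. Set
\[
B(f)=n\int_\Pi|f|^pr^{n-1}\,dr\,dt,\qquad
D(f)=\Big(\int_\Pi|\nabla f|^2\,d\nu\Big)^{1/2},
\]
and $M=\big(\int_\Pi g^q|\eta+e|^2\,d\nu\big)^{1/2}$. By \eqref{plane}, density
and homogeneity, it suffices to show that
\begin{equation}\label{goal}
B(f)/B(g)\le\big(D(f)/D(g)\big)^p
\end{equation}
when $f=\tilde u$ for a cylindrical test function $u$ and
$\int_\Pi|f|^q\,d\nu=1$.

\medskip\noindent\emph{Step 1. We claim that}
\begin{equation}\label{tr}
(n+2)\int_\Pi g^p\,d\nu+B(f)\le pM\,D(f).
\end{equation}
Take $L$ so large that $f$ vanishes unless $r,|t|<L$, and let
$R=(0,L]\times[-L,L]$. For $\e>0$ put $h=(f^2+\e^2)^{1/2}$ and $G=bg$, where
$b>0$ is fixed by $\int_RG^q\,d\nu=\int_Rh^q\,d\nu$. Let
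$T=(T_1(r),T_2(r,t))$ be the triangular map of $R$ carrying $h^q\,d\nu$ to
$G^q\,d\nu$. That is, $T_1$ is the increasing map matching the two
$r$-marginals, and $T_2(r,\cdot)$ is the increasing map matching the normalized
densities on the vertical segments over $r$ and $T_1(r)$. The densities are
smooth and positive on $R$, so $T$ is a diffeomorphism of $R$ and
\[
h^q\,r^n=G(T)^q\,T_1^n\,\partial_rT_1\,\partial_tT_2 .
\]
The arithmetic-geometric mean inequality for the $n+2$ positive numbers
$T_1/r$ ($n$ times), $\partial_rT_1$ and $\partial_tT_2$ yields
\[
(n+2)\big(h/G(T)\big)^{p-2}\le nT_1/r+\dv T=r^{-n}\dv(r^nT).
\]
Integrate this against $h^p\,d\nu$. Changing variables by $T$, the left side
becomes $(n+2)\int_RG^p\,d\nu$. Since $\dv(r^ne)=nr^{n-1}$ and $|f|\le h$, we
obtain
\begin{align*}
(n+2)\int_RG^p\,d\nu+B(f)&\le\int_Rh^p\dv\big(r^n(T+e)\big)\,dr\,dt\\
&=-p\int_Rh^{p-1}\nabla h\cdot(T+e)\,d\nu+O(\e^p),
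\end{align*}
where the constant in $O(\e^p)$ depends only on $n$ and $L$. Indeed $h$ and $T$
are bounded, so the boundary term on $\{r=r_0\}$ tends to zero with $r_0$,
while $h=\e$ on the other three sides. By the Cauchy--Schwarz inequality and
$|\nabla h|\le|\nabla f|$, the last integral is at most
\[
D(f)\Big(\int_Rh^q|T+e|^2\,d\nu\Big)^{1/2}
=D(f)\Big(\int_RG^q|\eta+e|^2\,d\nu\Big)^{1/2}\le b^{q/2}M\,D(f)
\]
in absolute value. Now let $\e\to0$ and then $L\to\infty$. Then $b\to1$, and
\eqref{tr} follows.

\medskip\noindent\emph{Step 2. Evaluation of the constants.}
Integrating $g^p=a^p|\eta+e|^{-2n-2}$ in $t$ gives a multiple of
$(1+r)^{-2n-1}$. The substitution $r\mapsto1/r$ shows that this function has
the same integral against $r^n\,dr$ as against $r^{n-1}\,dr$. Therefore
\[
(n+2)\int_\Pi g^p\,d\nu=\frac{n+2}{n}\,B(g)=(p-1)B(g).
\]
Moreover $-\nabla g$ is a positive constant multiple of $g^{p-1}(\eta+e)$, so
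the Cauchy--Schwarz inequality is an equality for these two fields. Integrating
by parts, with no boundary terms by the decay of $g$ and the factor $r^n$, we
find
\[
pM\,D(g)=-\int_\Pi\nabla(g^p)\cdot(\eta+e)\,d\nu
=(n+2)\int_\Pi g^p\,d\nu+B(g)=pB(g).
\]
With $\lambda=D(f)/D(g)$, inequality \eqref{tr} thus becomes
\[
B(f)/B(g)\le1+p(\lambda-1).
\]
The right side is at most $\lambda^p$ by convexity, which proves \eqref{goal}.
\end{proof}

\end{document}
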